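\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}[1]{\frac{\partial}{\partial #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Formally integrable vector fields\\[1mm] without analytic first integrals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\rule{\textwidth}{0.012in}

\begin{abstract}
A germ of holomorphic vector field on $\C^n$ is formally completely integrable when it has $n-1$ formal first integrals with independent differentials. For $n=2$, the theorem of Mattei and Moussu then provides a non-constant convergent first integral. This conclusion is shown to fail in every dimension $n\geq 4$. An explicit polynomial vector field on $\C^4$ is given that has three independent formal first integrals, although all of its non-constant formal first integrals diverge. For $n\geq5$ the examples are volume-preserving. Hence the Mattei--Moussu theorem does not extend to foliations of any codimension $q\geq3$. Formal complete integrability does not imply meromorphic complete integrability either, and the algebras of formal first integrals of the examples are not Noetherian. The formal integrals are obtained by splitting Laurent series along a cuspidal curve. Their divergence is deduced from the Hartogs phenomenon on a Stein surface.

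\medskip
\noindent{\it Keywords}: First integral; Formal integrability; Divergence; Volume-preserving; Holomorphic foliation.

\medskip
\noindent{\it 2020 Mathematics Subject Classification}: 32S65, 34C20, 34M35, 32D15.
\end{abstract}

\noindent\rule{\textwidth}{0.012in}

\section{Introduction}

Near a singular point, first integrals are usually found as formal power series, for instance through a normal form computation. Gazor and Mokhtari \cite{GM} obtained in this way the generator of the algebra of formal first integrals for a class of volume-preserving Hopf-zero singularities. They also examined its radius of convergence numerically on truncated examples. Behind such computations lies a general question: which supply of formal first integrals guarantees an analytic one? One cannot expect every formal first integral to converge, since a divergent series in a first integral is again a first integral. The question is whether some non-constant one does.

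Mattei and Moussu \cite{MM} proved that a germ of holomorphic foliation of codimension one with a non-constant formal first integral has a non-constant holomorphic one; see \cite{LS} for recent extensions to singular spaces. In codimension $q$, the corresponding hypothesis is {\em formal complete integrability}: there are formal first integrals $f_1,\dots,f_q$ with $df_1\wedge\dots\wedge df_q\neq0$. We call such integrals {\em independent}. Malgrange \cite{Mal} obtained $q$ independent holomorphic first integrals when the $df_i$ formally generate a holomorphic Pfaffian system whose singular set has codimension at least two. Ardila \cite{Ar} treated a class of vector fields on $\C^3$ with non-degenerate linear part. Cerveau asked whether one, or two, formal first integrals of a vector field on $\C^3$ force a holomorphic one. Belotto da Silva, Klime\v{s}, Rebelo and Reis \cite{BKRR} showed that one formal integral is not enough. Their vector fields do not have two independent formal first integrals, so they leave the completely integrable case untouched; see also the survey \cite{Re}. The influence of a volume-preserving condition on the problem is raised in \cite{BKRR} as well.

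We show that formal complete integrability does not force a single non-constant holomorphic first integral in any codimension $q\geq3$. The basic example is the system
\begin{equation}\label{Eq1}
\left\{
\begin{array}{l}
\dot x=x^2(x-y-3y^5),\\[1mm]
\dot y=xy(x-y-y^5),\\[1mm]
\dot z=6(x-y)^2-4x(x-y)z,\\[1mm]
\dot s=-x(x-y+y^5)s-2\lambda y^5(2x-2y-y^5)s,
\end{array}
\right.
\end{equation}
where $\lambda\in\C$ is a parameter. For every $\lambda$, the system \eqref{Eq1} has three independent formal first integrals, and all of its holomorphic first integrals at the origin are constant. For $\lambda\neq0$ it does not even have three independent meromorphic first integrals; see Theorem \ref{Thm4D}. In each dimension $n\geq5$ we construct a divergence-free polynomial vector field with $n-1$ independent formal first integrals and no non-constant holomorphic one; see Theorem \ref{ThmVol}. These results do not concern dimension three, where Cerveau's question was originally posed.

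The mechanism comes from Serre's example of a ruled surface containing a curve with trivial normal bundle and Stein complement; see \cite[Chapter VI, \S3]{Ha} and Ueda's theory of such neighborhoods \cite{Ue}. A line bundle of positive degree on such a curve has many formal sections along it, whereas its convergent sections extend to the whole surface. What is new here is the realization of this discrepancy by the first integrals of a vector field on a smooth germ.

The paper proceeds as follows. Section \ref{SecV} introduces a three-dimensional vector field $V$ with two rational first integrals, and a family of linear equations $V\sigma=\kappa\sigma$. Section \ref{SecFormal} constructs formal solutions of these equations. Section \ref{SecConv} proves that all meromorphic first integrals of $V$ are rational and derives the obstructions to convergent solutions. The main theorems are assembled in Section \ref{SecMain}, where the first terms of one divergent integral are also displayed.

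\section{A three-dimensional conservative vector field}\label{SecV}

Fix an odd integer $b=2m+1\geq3$. We use coordinates $(x,y,z)$ and the abbreviation $v:=x-y$. The {\em degree} of a term in $x,y,z$ means its degree in $(x,y)$. Define
\begin{equation}\label{V}
V:=\kappa_x\,x\dd{x}+\kappa_y\,y\dd{y}+(b-1)v\left(bv^{b-2}-2x^{b-2}z\right)\dd{z},
\end{equation}
where
\[
\kappa_x:=x^{b-2}\left(v-by^{2b-1}\right),\qquad \kappa_y:=x^{b-2}\left(v-y^{2b-1}\right).
\]
For $b=3$, this gives the first three equations of \eqref{Eq1}. Put
\begin{equation}\label{xieta}
\xi:=\frac{v^2+y^{2b}}{x^2},\qquad \eta:=\frac{v^b+x^{b-2}y^{2b}z}{x^b},\qquad g:=\frac{y^{2b-1}}{x}.
\end{equation}

We work in the two charts of the blow-up of the $z$-axis. The {\em first chart} has coordinates $(w,x,z)$, where $v=wx$ and $y=(1-w)x$. The {\em second chart} has coordinates $(\omega,v,z)$, where $x=\omega v$ and $y=(\omega-1)v$. In the first chart,
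\begin{equation}\label{chart1}
\xi=w^2+e,\qquad \eta=w^b+ez,\qquad\text{where } e:=\frac{y^{2b}}{x^2}=x^{2b-2}(1-w)^{2b}.
\end{equation}
Moreover, $g=x^{2b-2}(1-w)^{2b-1}$ is holomorphic there.

\begin{lem}\label{LemV}
The functions $\xi$ and $\eta$ are independent first integrals of $V$. Furthermore,
\[
Vg=(b-1)x^{b-3}y^{2b-1}\left(2v-y^{2b-1}\right),\qquad \operatorname{div}V=(b+3)\kappa_x-2b\kappa_y.
\]
\end{lem}

\begin{proof}
We have $Vw=(y/x)(\kappa_x-\kappa_y)$ and $Ve=(2b\kappa_y-2\kappa_x)e$. Thus, in the variables $(w,e,z)$,
\begin{equation}\label{V0}
V=-(b-1)x^{b-1}V_0,\qquad V_0:=e\dd{w}-2we\dd{e}+\left(2wz-bw^{b-1}\right)\dd{z}.
\end{equation}
Equation \eqref{chart1} gives $V_0\xi=V_0\eta=0$ and $\partial(\xi,\eta)/\partial(e,z)=e\neq0$. Next, $Vg=\big((2b-1)\kappa_y-\kappa_x\big)g$, which is the stated polynomial. Finally, both sides of the last formula equal $x^{b-2}\big((3-b)v-b(b+1)y^{2b-1}\big)$.
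\end{proof}

\begin{notation}
For $\alpha,\beta\in\Z$ and $\lambda\in\C$, let $\kappa(\alpha,\beta,\lambda)$ be the polynomial $\alpha\kappa_y+\beta\kappa_x+\lambda Vg$. We study the equation
\begin{equation}\label{E}
V\sigma=\kappa(\alpha,\beta,\lambda)\,\sigma.
\end{equation}
It says that $\sigma/(y^\alpha x^\beta\exp(\lambda g))$ is a first integral of $V$. We write $d:=\alpha+\beta$.
\end{notation}

Three rational functions of $(\xi,\eta)$ will be used:
\begin{equation}\label{TzS}
T:=\eta^2-\xi^b,\qquad \zeta:=\frac{\xi^m}{\eta},\qquad S:=T\left(1-\frac1\zeta\right)^{-2b}.
\end{equation}
We regard them both as functions on the $(\xi,\eta)$-plane and as first integrals of $V$. The cuspidal curve $\Delta:=\{T=0\}$ is parametrized by $w\mapsto(w^2,w^b)$, and $\zeta=1/w$ on it. At the points of $\Delta$ with $w\neq0,1$, each of the pairs $(\zeta,T)$ and $(\zeta,S)$ is a system of local coordinates, and $S=T\big((1-w)^{-2b}+O(T)\big)$. By \eqref{xieta},
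\begin{equation}\label{h}
T=\frac{y^{2b}}{x^{2b}}\,h,\qquad h=h_0+(\text{terms of higher degree}),\qquad h_0:=2x^{b-2}v^bz-bv^{2b-2},
\end{equation}
where $h$ is a polynomial. It is divisible by neither $x$ nor $y$, because $h_0$ is not. In the first chart,
\begin{equation}\label{T1}
T=x^{2b-2}(1-w)^{2b}\left(2w^bz-bw^{2b-2}+O(x)\right).
\end{equation}

The first integrals $\xi,\eta$ are holomorphic in the first chart. The next lemma shows that $\zeta,S$ play the same role in the second one.

\begin{lem}\label{LemChart}
Near every point $(\omega,0,0)$ of the second chart, $\zeta$ and $S$ are holomorphic and
\[
\zeta=\omega\big(1+O(v)\big),\qquad \zeta-1=(\omega-1)\big(1+O(v)\big),\qquad S=v^{2b-2}\left(2\omega^{b-2}z-b+O(v)\right),
\]
where $O(v)$ stands for a holomorphic multiple of $v$. There is a holomorphic germ $\rho$ in one variable, with $\rho(0)=0$, such that $g-\rho(S)/\zeta$ is also holomorphic near every such point.
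\end{lem}

\begin{proof}
Put $\epsilon:=v^{2b-2}(\omega-1)^{2b}$. Then $\xi=\omega^{-2}(1+\epsilon)$ and $\eta=\omega^{-b}(1+\omega^{b-2}z\epsilon)$. Hence
\[
\zeta=\frac{\omega(1+\epsilon)^m}{1+\omega^{b-2}z\epsilon},\qquad \omega^{2b}T=(1+\omega^{b-2}z\epsilon)^2-(1+\epsilon)^b=\epsilon\left(2\omega^{b-2}z-b+O(\epsilon)\right).
\]
Since $\epsilon$ is divisible by $(\omega-1)v$, the formulas for $\zeta$ and $\zeta-1$ follow. The formula for $S=T\zeta^{2b}(\zeta-1)^{-2b}$ is then immediate.

We have $g=v^{2b-2}(\omega-1)^{2b-1}/\omega$, so $\zeta g$ is holomorphic. On $\omega=0$, with $p:=1+v^{2b-2}$,
\begin{equation}\label{onB}
S=(1-p^b)p^{2bm},\qquad \zeta g=-(p-1)p^m.
\end{equation}
The first relation can be solved for $p$ near $p=1$. So $\zeta g=\rho(S)$ on $\omega=0$ for some germ $\rho$ with $\rho(0)=0$, and $\zeta g-\rho(S)$ is divisible by $\omega$.
\end{proof}

\begin{lem}\label{LemDesc}
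Let $f(w,x,z)$ be a meromorphic germ at the origin of the first chart with $Vf=0$. Then $f=F(\xi,\eta)$ for a meromorphic germ $F$ at $0\in\C^2$. If $f$ is holomorphic outside $\{x=0\}$, then $F$ is holomorphic.
\end{lem}

\begin{proof}
Let $w(x)$ be the solution of $x^{b-1}(1-w)^b=\sqrt{-1}\,w$ with $w(0)=0$, and consider the curve $\gamma(x):=(w(x),x,w(x)^{b-2})$. Along $\gamma$ we have $e=-w^2$, and therefore $\xi=\eta=0$.

Fix a small $x_0\neq0$. At $\gamma(x_0)$ we have $e\neq0$. So $(w,\xi,\eta)$ are local coordinates there, in which $V$ is a non-vanishing multiple of $\partial/\partial w$. Hence $f=F(\xi,\eta)$ near $\gamma(x_0)$, where $F$ is a meromorphic germ at the origin. It is holomorphic if $f$ is holomorphic at $\gamma(x_0)$. Both $f$ and $F(\xi,\eta)$ are meromorphic on a connected neighborhood of $\gamma(\{|x|\leq|x_0|\})$. Thus they also agree near $\gamma(0)$, which is the origin.
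\end{proof}

\section{The formal first integrals}\label{SecFormal}

In this section we solve Equation \eqref{E} by formal power series when $d\geq b-2$. Consider the following rings of holomorphic germs along compact sets:
\begin{itemize}
\item $\OO_1$ consists of the germs $F(\xi,\eta)$ along $\{(w^2,w^b):|w|\leq\frac12\}$;
\item $\OO_2$ consists of the germs $G(\zeta,S)$ along $\{|\zeta|\leq2,\ S=0\}$;
\item $\OO_0$ consists of the germs along the circle $\{(w^2,w^b):|w|=\frac12\}$ in the $(\xi,\eta)$-plane.
\end{itemize}
The ring $\OO_1$ restricts to $\OO_0$. For $G\in\OO_2$ we define
\[
G^\sharp:=(\zeta-1)^{-\alpha}\zeta^{-\beta}\exp\big(-\lambda\rho(S)/\zeta\big)\,G(\zeta,S)\in\OO_0.
\]
The {\em symbol} of an element of $T^j\OO_0$ is the restriction to $\Delta$ of its quotient by $T^j$. It is a holomorphic function of $w$ near the circle $|w|=\frac12$, and it vanishes exactly for the elements of $T^{j+1}\OO_0$. Since $\rho(0)=0$,
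\begin{equation}\label{symbol}
\text{the symbol of }\big(S^jG_0(\zeta)\big)^\sharp\text{ is }\ (1-w)^{-2bj-\alpha}\,w^d\,G_0(1/w).
\end{equation}
A holomorphic function $a(w)$ near $|w|\leq\frac12$ is called {\em admissible} if its Taylor series contains none of $w,w^3,\dots,w^{b-2}$. Then $a=a_0(w^2)+w^ba_1(w^2)$, and $a$ is the symbol of $T^j\big(a_0(\xi)+\eta a_1(\xi)\big)\in T^j\OO_1$.

\begin{lem}\label{LemSplit}
Let $d\geq b-2$ and $j\geq0$. Every element of $T^j\OO_0$ is congruent modulo $T^{j+1}\OO_0$ to $F-G^\sharp$, for some $F\in T^j\OO_1$ and $G\in S^j\OO_2$.
\end{lem}

\begin{proof}
Let $a$ be its symbol. Split the Laurent series of $(1-w)^{2bj+\alpha}a$ as $H_++H_-$, where $H_+$ collects the powers $w^i$ with $i>d$. The function $(1-w)^{-2bj-\alpha}H_+$ is divisible by $w^{b-1}$, so it is admissible. We also have $H_-=w^dG_0(1/w)$ with $G_0$ holomorphic near $|\zeta|\leq2$. The claim follows from \eqref{symbol}, with $G=-S^jG_0$.
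\end{proof}

\begin{prop}\label{PropFormal}
Let $d\geq b-2$ and $j\geq0$. Let $H(w)$ be a polynomial of degree at most $d$ such that $(1-w)^{-2bj-\alpha}H(w)$ is admissible. Then Equation \eqref{E} has a solution $\sigma\in\C[[x,y,z]]$ of the form
\[
\sigma=x^dH(v/x)\,h_0^{\,j}+(\text{terms of higher degree}).
\]
\end{prop}

\begin{proof}
Choose $F_j\in T^j\OO_1$ with symbol $(1-w)^{-2bj-\alpha}H(w)$, and put $G_j:=S^j\zeta^dH(1/\zeta)$. By \eqref{symbol}, $F_j-G_j^\sharp\in T^{j+1}\OO_0$. Repeated use of Lemma \ref{LemSplit} gives $F_k\in\OO_1$ and $G_k\in\OO_2$, for all $k\geq j$, with
\[
F_{k+1}-F_k\in T^{k+1}\OO_1,\qquad G_{k+1}-G_k\in S^{k+1}\OO_2,\qquad F_k-G_k^\sharp\in T^{k+1}\OO_0.
\]
Let $W:=y^\alpha x^\beta\exp(\lambda g)$. The function
\[
WF_k(\xi,\eta)=x^d(1-w)^\alpha\exp(\lambda g)F_k(\xi,\eta)
\]
is holomorphic near $\{|w|\leq\frac12,\ x=z=0\}$ in the first chart. By Lemma \ref{LemChart}, the function
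\[
WG_k^\sharp=v^d\left(\frac{\omega-1}{\zeta-1}\right)^{\alpha}\left(\frac{\omega}{\zeta}\right)^{\beta}\exp\Big(\lambda\big(g-\rho(S)/\zeta\big)\Big)G_k(\zeta,S)
\]
is holomorphic near $\{|\omega|\leq2,\ v=z=0\}$ in the second chart.

Now $T$ is divisible by $x$ in the first chart, and $S$ is divisible by $v$ in the second. So each Taylor coefficient in $x$, respectively $v$, of these two functions is eventually independent of $k$. We obtain two formal series
\[
\sum_{l\geq0}x^lA_l(w,z)\qquad\text{and}\qquad\sum_{l\geq0}v^lB_l(\omega,z),
\]
whose coefficients are holomorphic near $\{|w|\leq\frac12,z=0\}$ and $\{|\omega|\leq2,z=0\}$. They agree along the circle $|w|=\frac12$, since $F_k-G_k^\sharp\in T^{k+1}\OO_0$. That is, $A_l(w,z)=w^lB_l(1/w,z)$ there. Hence $A_l$ is a polynomial in $w$ of degree at most $l$, and
\[
\sigma:=\sum_{l\geq0}x^lA_l(v/x,z)\in\C[[x,y,z]].
\]
Each $WF_k(\xi,\eta)$ solves \eqref{E}. In the first chart, $V$ is holomorphic and preserves the ideal $(x)$. Therefore the $x$-adic limit $\sigma$ also solves \eqref{E}. Its terms of lowest degree are those of $WF_j$, and \eqref{T1} shows that they are $x^dH(w)h_0^{\,j}$.
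\end{proof}

\begin{cor}\label{CorThree}
If $d\geq b$, then the space of formal solutions of \eqref{E} is infinite dimensional. It contains $\sigma_1,\sigma_2,\sigma_3$ with $d(\sigma_2/\sigma_1)\wedge d(\sigma_3/\sigma_1)\neq0$.
\end{cor}

\begin{proof}
The polynomials $H=w^{b-1}$ and $H=w^b$ are allowed for every $j$. The solutions obtained for different $j$ have different lowest degrees, so they are linearly independent. Let $\sigma_1,\sigma_2,\sigma_3$ correspond to $(j,H)=(0,w^{b-1})$, $(0,w^b)$ and $(1,w^{b-1})$. In the first chart,
\[
\sigma_2/\sigma_1=w+O(x),\qquad \sigma_3/\sigma_1=x^{2b-2}\left(2w^bz-bw^{2b-2}+O(x)\right).
\]
Their Jacobian with respect to $(w,z)$ is $x^{2b-2}\big(2w^b+O(x)\big)\neq0$.
\end{proof}

The next proposition is needed only for the statements on non-Noetherianity.

\begin{prop}\label{PropNoFormal}
Every formal first integral of $V$ is constant.
\end{prop}

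\begin{proof}
Suppose that $0\neq f\in\C[[x,y,z]]$, $f(0)=0$ and $Vf=0$. In the first chart, replace $x$ by $\tilde x:=x(1-w)^{b/(b-1)}$, so that $e=\tilde x^{2b-2}$. Give $w,\tilde x,z$ the weights $b-1$, $1$ and $(b-1)(b-2)$. Then $V_0$, $\xi$ and $\eta$ are quasi-homogeneous. Each quasi-homogeneous component of $f$ is a polynomial first integral. By Lemma \ref{LemDesc} it is a quasi-homogeneous polynomial in $(\xi,\eta)$.

Thus $f=T^jF(\xi,\eta)$, where $F\in\C[[\xi,\eta]]$ is not divisible by $T$. So $a(w):=F(w^2,w^b)\neq0$. By \eqref{T1}, the coefficient of $x^{(2b-2)j}$ in $f|_{z=0}$ is
\[
(-b)^jw^{(2b-2)j}(1-w)^{2bj}a(w).
\]
It must be a polynomial in $w$ of degree at most $(2b-2)j$. Hence $a(w)=a(0)(1-w)^{-2bj}$ with $a(0)\neq0$. As $a$ has no linear term, $j=0$. Then $f(0)=a(0)\neq0$, a contradiction.
\end{proof}

\section{The convergent first integrals}\label{SecConv}

Three classical results are used in this section.
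\begin{itemize}
\item[(H)] Let $u$ be a local coordinate at a point $c_\infty$ of a compact Riemann surface $C$. There is a complex-valued harmonic function $\varphi$ on $C\setminus\{c_\infty\}$ such that $\varphi-1/u$ is harmonic near $c_\infty$; see \cite[\S II.4]{FK}.
\item[(G)] A complex manifold with a smooth strictly plurisubharmonic exhaustion function is Stein; see \cite{Gr}.
\item[(E)] Let $K$ be a compact subset, with connected complement, of a Stein manifold of dimension at least two. Every meromorphic function on the complement of $K$ extends meromorphically to the whole manifold; see \cite{MP} for a more general theorem.
\end{itemize}

Let $C$ be the compact Riemann surface of the curve $\eta_1^2=\xi_1^b+1$. It has genus $m\geq1$ and a single point $c_\infty$ at infinity. The function $u:=\xi_1^m/\eta_1$ is a local coordinate at $c_\infty$, where $u^2\xi_1\to1$ and $u^b\eta_1\to1$. Fix a coordinate disc $D=\{|u|<u_0\}$ on which
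\begin{equation}\label{D}
|u^2\xi_1|\leq2\qquad\text{and}\qquad|u^b\eta_1|\leq2.
\end{equation}
Define a complex surface $\A$ by gluing $(C\setminus\{c_\infty\})\times\C$, with coordinates $(c,t)$, to $D\times\C$, with coordinates $(u,t')$, through
\[
t'=t-1/u.
\]
Adding the section $t=\infty$ gives a projective ruled surface $\overline{\A}$, whose function field is $\C(\xi_1,\eta_1,t)$. With $\varphi$ as in (H), the function $\tau:=t-\varphi=t'-(\varphi-1/u)$ is smooth on all of $\A$. The following lemma is Serre's example when $m=1$. We include the short proof.

\begin{lem}\label{LemStein}
The surface $\A$ is Stein. Each set $\{|\tau|\leq R\}$ is compact and has connected complement.
\end{lem}

\begin{proof}
The map $(c,\tau)$ is a diffeomorphism from $\A$ onto $C\times\C$, which proves the second claim. We have $\bar\partial\varphi=\bar\nu$ for a holomorphic $1$-form $\nu$ on $C$. This form is not zero. Otherwise $\varphi$ would be a meromorphic function with a single simple pole on a curve of positive genus. Since $\partial\bar\partial\tau=0$,
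\[
\sqrt{-1}\,\partial\bar\partial|\tau|^2=\sqrt{-1}\,\partial\tau\wedge\overline{\partial\tau}+\sqrt{-1}\,\nu\wedge\bar\nu,\qquad \partial\tau=dt-\partial\varphi.
\]
Choose a smooth real function $\psi$ on $C$ that is strictly subharmonic near the finitely many zeros of $\nu$. After multiplying $\psi$ by a small positive constant, $\sqrt{-1}\,(\nu\wedge\bar\nu+\partial\bar\partial\psi)$ is positive on $C$. Then $|\tau|^2+\psi$ is a strictly plurisubharmonic exhaustion, and (G) applies.
\end{proof}

The surface $\A$ is linked with Section \ref{SecV} by the map
\begin{equation}\label{pi}
\pi:(C\setminus\{c_\infty\})\times\C^*\longrightarrow\C^2\setminus\Delta,\qquad (\xi,\eta)=\left(\frac{\xi_1}{t^2},\frac{\eta_1}{t^b}\right).
\end{equation}
It is a cyclic covering of degree $2b$. The definitions in \eqref{TzS} were chosen so that, under $\pi$,
\begin{equation}\label{key}
T=t^{-2b},\qquad \zeta=ut=1+ut',\qquad S=(t')^{-2b}.
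\end{equation}

\begin{prop}\label{PropRat}
Every meromorphic first integral $f$ of $V$ at $0\in\C^3$ is a rational function of $(\xi,\eta)$. If $f$ is holomorphic outside $\{xy=0\}$, then it is a polynomial in $(\xi,\eta)$.
\end{prop}

\begin{proof}
{\em Step 1: descent to the first integrals of the two charts.} By Lemma \ref{LemDesc}, $f=F(\xi,\eta)$ near the origin of the first chart, where $F$ is meromorphic on a bidisc $B=\{|\xi|,|\eta|<\delta\}$. Choose $M>2$ so large that this identity holds near all points $(w,0,0)$ with $|w|\leq2/M$, and that $2(2/M)^2<\delta$. The map $(\xi,\eta)$ has generic rank two on $\{z=0\}$. Hence $f$ restricts to a meromorphic function on this plane.

On the plane $z=0$ of the second chart, Lemma \ref{LemChart} gives $S=-b\tilde v^{2b-2}$ with $\tilde v=v(1+O(v))$. The pair $(\zeta,\tilde v)$ is a system of holomorphic coordinates near $\{|\omega|\leq M,\ v=0\}$. So $f|_{z=0}$ is a meromorphic function of $(\zeta,\tilde v)$ near $\{|\zeta|\leq M,\ \tilde v=0\}$. Over $M/2\leq|\zeta|\leq M$ it equals $F(\xi,\eta)$, which is a function of $(\zeta,S)$ there. By the identity theorem, it is everywhere invariant under multiplication of $\tilde v$ by $(2b-2)$-th roots of unity. Thus $f|_{z=0}=G(\zeta,S)$ with $G$ meromorphic near $\{|\zeta|\leq M,\ S=0\}$, and
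\begin{equation}\label{FG}
F(\xi,\eta)=G(\zeta,S)\qquad\text{near }\ \Gamma:=\{(w^2,w^b):1/M\leq|w|\leq2/M\}.
\end{equation}

{\em Step 2: lifting to $\A$.} Let $R$ be large, and read $\zeta$ as $1+ut'$ over $D$. Then $\Omega:=\{|\tau|>R\}$ is the union of the open sets
\[
\Omega_1:=\Omega\setminus\{c\in D,\ |\zeta|\leq M/2\},\qquad \Omega_2:=\Omega\cap\{c\in D,\ |\zeta|<M\}.
\]
Here $\Omega_1$ is open because $|ut|>M$ on the part of $\Omega$ over $\partial D$. It does not meet the fiber over $c_\infty$, on which $\zeta=1$.

We claim that $\pi(\Omega_1)\subset B$. If $c\notin D$, then $\xi_1$ and $\eta_1$ are bounded while $t$ is large. If $c\in D$ and $|\zeta|>M/2$, then \eqref{D} and \eqref{key} give $|\xi|\leq2|\zeta|^{-2}<\delta$ and $|\eta|\leq2|\zeta|^{-b}<\delta$. So $F\circ\pi$ is meromorphic on $\Omega_1$.

On $\Omega_2$ the coordinate $t'$ is large, so $G\big(1+ut',(t')^{-2b}\big)$ is meromorphic there. On $\Omega_1\cap\Omega_2$ we have $u=(\zeta-1)/t'=O(1/R)$. Hence
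\[
(\xi,\eta)=\left(u^2\xi_1\,\zeta^{-2},\ u^b\eta_1\,\zeta^{-b}\right)
\]
is arbitrarily close to $\Gamma$ when $R$ is large. By \eqref{key} and \eqref{FG}, the two functions agree on $\Omega_1\cap\Omega_2$. They define a meromorphic function $\Phi$ on $\Omega$.

{\em Step 3: extension.} By Lemma \ref{LemStein} and (E), $\Phi$ extends meromorphically to $\A$. Near a point $(c,\infty)$ of $\overline{\A}$ with $c\neq c_\infty$, it equals $F(\xi_1t^{-2},\eta_1t^{-b})$, so it is meromorphic there too. The one remaining point of $\overline{\A}$ is removable by Levi's theorem. Hence $\Phi$ is a rational function on $\overline{\A}$. It is invariant under the deck group of $\pi$, since it equals $F\circ\pi$ for large $t$. Therefore $F$ is rational.

{\em Step 4: the poles.} Assume that $f$ is holomorphic outside $\{xy=0\}$. By Lemma \ref{LemDesc} we may take $F$ holomorphic on $B$. By Lemma \ref{LemChart}, the poles of $G$ lie on $\{\zeta=0\}$, $\{\zeta=1\}$ and $\{S=0\}$. So the poles of $\Phi$ in $\Omega$ lie on the closed curves $\{t=0\}$ and $\{c=c_\infty\}$ of $\A$. A Stein surface contains no compact curve. Thus every irreducible polar curve of $\Phi$ meets $\Omega$, and hence is one of these two curves. Consequently $F$ has no pole on $\C^2\setminus\Delta$, that is, $F\in\C[\xi,\eta,1/T]$. As $T$ vanishes at the origin and $F$ is holomorphic there, $F$ is a polynomial.
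\end{proof}

\begin{prop}\label{PropConv}
Let $\sigma\neq0$ be a meromorphic germ at $0\in\C^3$ that solves \eqref{E}. Then $\lambda=0$. If $\sigma$ is holomorphic, then also $\beta\geq0$ and $\alpha+\beta\geq0$. If moreover $\alpha=\beta=0$, then $\sigma$ is constant.
\end{prop}

\begin{proof}
Put $\chi:=\eta^2/\xi^b$. Since $\xi=1/(\zeta^2\chi)$ and $\eta=\xi^m/\zeta$, we have $\C(\zeta,\chi)=\C(\xi,\eta)$. The closed meromorphic form
\[
\theta:=\frac{d\sigma}{\sigma}-\alpha\frac{dy}{y}-\beta\frac{dx}{x}-\lambda\,dg
\]
vanishes on $V$. So $\theta=R_1\,d\zeta+R_2\,d\chi$ with $R_1,R_2$ meromorphic. The Lie derivative of $\theta$ along $V$ is zero, so $R_1$ and $R_2$ are first integrals of $V$. By Proposition \ref{PropRat}, $R_1$ is a rational function of $(\zeta,\chi)$.

On the plane $x=0$ we have $\chi=p^{-b}$, where $p=1+v^{2b-2}$, and $\zeta$ has a simple zero along this plane. Hence $(\zeta,\chi,z)$ are local coordinates at its generic points. There $\theta+\lambda\,dg$ has at most a simple pole, and $\zeta g$ is holomorphic. Comparing double poles and using \eqref{onB}, we get
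\[
\zeta^2R_1\big|_{x=0}=\lambda\,\zeta g\big|_{x=0}=-\lambda(p-1)p^m.
\]
The left-hand side is a rational function of $p^b$. But $(p-1)p^m$ vanishes at $p=1$ and at no other $b$-th root of unity. Therefore $\lambda=0$.

Now let $\sigma$ be holomorphic. By Proposition \ref{PropRat}, $\sigma=y^\alpha x^\beta F(\xi,\eta)$ for a nonzero polynomial $F$. Give $\xi$ and $\eta$ the weights $2$ and $b$. Let $F_N$ be the nonzero component of $F$ of highest weight $N\geq0$. By \eqref{xieta},
\[
x^NF(\xi,\eta)\big|_{x=0}=F_N(v^2p,v^b)=v^NF_N(p,1)\neq0.
\]
Hence $\beta\geq N\geq0$, and $F$ is constant when $\beta=0$. This also proves the last claim.

Finally write $F=T^jF_1$, where $T$ does not divide $F_1$. By \eqref{h}, $\sigma=h^j\tilde\sigma$ with
\[
\tilde\sigma:=y^{\alpha+2bj}x^{\beta-2bj}F_1(\xi,\eta).
\]
The function $\tilde\sigma$ can have poles only on $\{xy=0\}$, and $h$ is divisible by neither $x$ nor $y$. So $\tilde\sigma$ is holomorphic. In the first chart,
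\[
\tilde\sigma=x^{\alpha+\beta}(1-w)^{\alpha+2bj}\left(F_1(w^2,w^b)+O(x)\right),
\]
where $F_1(w^2,w^b)\neq0$. Thus $\alpha+\beta\geq0$.
\end{proof}

\section{Divergence of all first integrals}\label{SecMain}

Given polynomials $\kappa_i=\kappa(\alpha_i,\beta_i,\lambda_i)$ for $i=1,\dots,r$, consider the vector field
\begin{equation}\label{X}
X:=V-\sum_{i=1}^r\kappa_i\,s_i\dd{s_i}
\end{equation}
on $\C^{3+r}$. A series $\sum_ks^k\sigma_k(x,y,z)$, with multi-indices $k=(k_1,\dots,k_r)$, is a first integral of $X$ if and only if every coefficient $\sigma_k$ solves \eqref{E} with
\begin{equation}\label{weights}
(\alpha,\beta,\lambda)=\sum_{i=1}^rk_i(\alpha_i,\beta_i,\lambda_i).
\end{equation}
Corollary \ref{CorThree} supplies formal coefficients whenever $\alpha+\beta\geq b$. Proposition \ref{PropConv} excludes nonzero convergent ones whenever $\beta<0$, $\alpha+\beta<0$ or $\lambda\neq0$. It remains to choose the $\kappa_i$ so as to exploit both facts.

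\begin{thm}\label{Thm4D}
For every $\lambda\in\C$, the system \eqref{Eq1} has the following properties at $0\in\C^4$.
\begin{itemize}
\item[(i)] It has three independent formal first integrals.
\item[(ii)] Every holomorphic first integral is constant. Thus every non-constant formal first integral diverges.
\item[(iii)] If $\lambda\neq0$, every meromorphic first integral is a rational function of $\xi$ and $\eta$. If $\lambda=0$, then $\xi$, $\eta$ and $sy^2/x$ are three independent rational first integrals.
\item[(iv)] The algebra of formal first integrals is not Noetherian.
\end{itemize}
\end{thm}

\begin{proof}
The system \eqref{Eq1} is \eqref{X} with $b=3$, $r=1$ and $\kappa_1=\kappa(2,-1,\lambda)$. The coefficient of $s^k$ corresponds to the triple $(2k,-k,k\lambda)$, for which $d=k$.

(i) Take $k=3$ and the solutions $\sigma_1,\sigma_2,\sigma_3$ of Corollary \ref{CorThree}. Then $f_i:=s^3\sigma_i$ are formal first integrals, and
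\[
df_1\wedge df_2\wedge df_3=f_1^2\,df_1\wedge d(\sigma_2/\sigma_1)\wedge d(\sigma_3/\sigma_1).
\]
This is nonzero, because $df_1$ is the only factor that involves $ds$.

(ii) The coefficients $\sigma_k$ of a holomorphic first integral are holomorphic. For $k>0$ we have $\beta=-k<0$. So Proposition \ref{PropConv} shows that $\sigma_k=0$ for $k>0$ and that $\sigma_0$ is constant.

(iii) Expand a meromorphic first integral as a Laurent series in $s$ over the field of meromorphic germs in $(x,y,z)$. Its coefficients again solve \eqref{E} with the triples $(2k,-k,k\lambda)$, now for $k\in\Z$. If $\lambda\neq0$, Proposition \ref{PropConv} leaves only $k=0$, and Proposition \ref{PropRat} applies. The statement for $\lambda=0$ follows from $\kappa_1=2\kappa_y-\kappa_x$ and Lemma \ref{LemV}.

(iv) Let $A$ be this algebra and let $\mathfrak{m}:=A\cap(s)$. By Proposition \ref{PropNoFormal}, $A/\mathfrak{m}=\C$. If $\mathfrak{m}$ were finitely generated, then $A/\mathfrak{m}^4$ would be finite dimensional. The same would hold for its quotient $A/(A\cap(s^4))$. This contradicts Corollary \ref{CorThree} with $k=3$.
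\end{proof}

\begin{exm}
Let $\lambda=0$ in \eqref{Eq1}. Proposition \ref{PropFormal} already applies with $k=1$, $j=0$ and $H=1-2w$, since $(1-2w)/(1-w)^2$ has no linear term. The first step of its proof produces a formal first integral
\[
s\Big(x-2v-y^5+(3v-2xz)\left(x^4-8x^3v+30x^2v^2-72xv^3+129v^4\right)+\cdots\Big),
\]
where $v=x-y$ and the dots have degree at least nine in $(x,y)$. By Theorem \ref{Thm4D}, no continuation of these terms to a formal first integral converges.
\end{exm}

The following theorem shows that preservation of volume does not restore convergence.

\begin{thm}\label{ThmVol}
For every $n\geq5$ there is a divergence-free polynomial vector field on $\C^n$, with integer coefficients, that has $n-1$ independent formal first integrals at the origin and no non-constant holomorphic first integral there. Its algebra of formal first integrals is not Noetherian.
\end{thm}

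\begin{proof}
Let $b=5$ and $r=n-3\geq2$. Take \eqref{X} with
\[
\kappa_1=\dots=\kappa_{r-1}=\kappa(1,0,1),\qquad \kappa_r=\kappa(-9-r,\,8,\,1-r).
\]
By Lemma \ref{LemV}, $\operatorname{div}V=\kappa(-10,8,0)=\kappa_1+\dots+\kappa_r$. Hence $\operatorname{div}X=0$.

Apply Corollary \ref{CorThree} to the triple $(5,0,5)$ to get $\sigma_1,\sigma_2,\sigma_3$. The monomial $s_1^{r+6}s_r$ corresponds to the triple $(-3,8,7)$, which also has $d=5$. Let $\sigma_4\neq0$ be a formal solution for it. Then
\[
s_1^5\sigma_1,\qquad s_1^5\sigma_2,\qquad s_1^5\sigma_3,\qquad s_i^5\sigma_1\ \ (2\leq i\leq r-1),\qquad s_1^{r+6}s_r\sigma_4
\]
are $r+2=n-1$ formal first integrals. The ratios $\sigma_2/\sigma_1$ and $\sigma_3/\sigma_1$ are independent and do not involve $s_1,\dots,s_r$. The $r$ integrals other than $s_1^5\sigma_2$ and $s_1^5\sigma_3$ have a triangular Jacobian matrix with respect to $(s_1,\dots,s_r)$, with nonzero diagonal entries. So the $n-1$ integrals are independent.

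Now let $s^k\sigma_k$ be a nonzero term of a holomorphic first integral, and put $k':=k_1+\dots+k_{r-1}$. By \eqref{weights},
\[
(\alpha,\beta,\lambda)=\big(k'-(9+r)k_r,\ 8k_r,\ k'-(r-1)k_r\big).
\]
Proposition \ref{PropConv} gives $\lambda=0$, that is, $k'=(r-1)k_r$. It also gives $0\leq\alpha+\beta=-2k_r$. Thus $k=0$, and $\sigma_0$ is constant.

The last claim is proved as in Theorem \ref{Thm4D}(iv). One uses the ideal $(s_1,\dots,s_r)$, its sixth power, and the infinite dimensional space of first integrals $s_1^5\sigma$.
\end{proof}

\begin{cor}
For all integers $3\leq q<n$ there is a germ of singular holomorphic foliation of codimension $q$ on $(\C^n,0)$ that has $q$ independent formal first integrals and no non-constant holomorphic first integral.
\end{cor}

\begin{proof}
Take the vector field on $\C^{q+1}$ given by Theorem \ref{Thm4D} or Theorem \ref{ThmVol}. Pull back its foliation by a linear projection $\C^n\to\C^{q+1}$. The first integrals of the pull-back, formal or holomorphic, are the pull-backs of the original ones.
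\end{proof}

\begin{rem}
The vector fields of Theorem \ref{ThmVol}, and those of Theorem \ref{Thm4D} for real $\lambda$, are real. The leading terms chosen in Corollary \ref{CorThree} are real too, so the formal solutions may be replaced by their real parts. We obtain real polynomial vector fields with $n-1$ independent real formal first integrals and no non-constant real analytic one.
\end{rem}

\begin{rem}
The examples are consistent with Malgrange's theorem \cite{Mal}. Indeed, for \eqref{Eq1} the wedge product of the differentials of any three formal first integrals vanishes along the hypersurface $s=0$, by Proposition \ref{PropNoFormal}. In all the examples the origin is a non-isolated singular point with zero linear part, and $\xi,\eta$ remain meromorphic first integrals. We do not know whether there is an example with an isolated singular point, or one with no non-constant meromorphic first integral.
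\end{rem}

\begin{thebibliography}{99}

\bibitem{Ar} J. Ardila Ardila, {\it On first integrals of holomorphic foliations}, arXiv:1502.01901.

\bibitem{BKRR} A. Belotto da Silva, M. Klime\v{s}, J. Rebelo and H. Reis, {\it A remark on first integrals of vector fields}, Publ. Mat. {\bf 68} (2024) 103--109.

\bibitem{FK} H. M. Farkas and I. Kra, {\it Riemann Surfaces}, second edition, Graduate Texts in Mathematics 71, Springer, 1992.

\bibitem{GM} M. Gazor and F. Mokhtari, {\it Volume-preserving normal forms of Hopf-zero singularity}, Nonlinearity {\bf 26} (2013) 2809--2832.

\bibitem{Gr} H. Grauert, {\it On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. {\bf 68} (1958) 460--472.

\bibitem{Ha} R. Hartshorne, {\it Ample Subvarieties of Algebraic Varieties}, Lecture Notes in Mathematics 156, Springer, 1970.

\bibitem{LS} V. Le\'on and B. Sc\'ardua, {\it Holomorphic and formal first integrals for foliations of codimension one on complex analytic space germs}, arXiv:2608.06491.

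\bibitem{Mal} B. Malgrange, {\it Frobenius avec singularit\'es. 2. Le cas g\'en\'eral}, Invent. Math. {\bf 39} (1977) 67--89.

\bibitem{MM} J.-F. Mattei and R. Moussu, {\it Holonomie et int\'egrales premi\`eres}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 13} (1980) 469--523.

\bibitem{MP} J. Merker and E. Porten, {\it The Hartogs extension theorem on $(n-1)$-complete complex spaces}, J. Reine Angew. Math. {\bf 637} (2009) 23--39.

\bibitem{Re} H. Reis, {\it Complex ODEs, singularity theory and dynamics}, Commun. Math. {\bf 32} (2024), no. 3, 267--327.

\bibitem{Ue} T. Ueda, {\it On the neighborhood of a compact complex curve with topologically trivial normal bundle}, J. Math. Kyoto Univ. {\bf 22} (1983) 583--607.

\end{thebibliography}

\end{document}
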